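\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xh}{\overline X^{\rm h}}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathbf h}

\title{The horofunction compactification of Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the horofunction extension of \(\PP_p(X)\) for every Polish metric space \(X\) and every \(1\le p<\infty\). For \(p=1\), it is the space of probability measures on the horofunction extension of \(X\). For \(1<p<\infty\), it consists of two explicit families of optimal transport costs. Over a length space, we identify the Busemann points and represent all metric viscosity solutions of the eikonal equation. Two results on nonexpansive maps of \(\PP_p(X)\) follow. The first is a multiplicative ergodic theorem for \(1<p<\infty\): the distribution of escape speeds always converges, and over a CAT(0) space the orbits track a geodesic ray. The second produces a fixed point from a bounded orbit when \(X\) is proper or CAT(0).
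\end{abstract}

\maketitle

\section{Introduction}

Let \((X,d)\) be a Polish metric space with a base point \(x_0\), and write \(|x|:=d(x_0,x)\). Each \(z\in X\) defines a function
\[
h_z(x):=d(x,z)-|z|.
\]
The pointwise limits of these functions are called \emph{metric functionals}. They form a compact metrizable space \(\Xh\), the \emph{horofunction extension} of \(X\), and \(\mathsf h\colon z\mapsto h_z\) maps \(X\) continuously and injectively into it. We apply this construction of Gromov to the Wasserstein space \((\PP_p(X),W_p)\), based at \(\delta_{x_0}\), and we write
\[
R(\mu):=W_p(\delta_{x_0},\mu),
\qquad
\hh_\mu(\nu):=W_p(\nu,\mu)-R(\mu).
\]

Jiang and Zhu \cite{JZ}, continuing \cite{DGJT,JC26}, decided when \(\mu\mapsto\hh_\mu\) is a topological embedding. It always is for \(1<p<\infty\). For \(p=1\), it is one exactly when \(X\) is bounded and \(\mathsf h\) is an embedding. Their work leaves open what the resulting compact space is.

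Some parts of this space are known. For a proper CAT(0) space \(X\), Bertrand and Kloeckner \cite{BK} identified the asymptote classes of rays in \(\PP_2(X)\) with certain measures on the cone over \(\partial X\). Adding these classes does not make \(\PP_2(X)\) compact. Horofunctions of atomic sequences and Busemann functions of rays were studied in \cite{ZWC,ZLC}. Bonet, Cazelles, Drumetz, and Courty \cite{BCDC} expressed the Busemann function of a ray in \(\PP_2(\mathbb R^d)\) as a transport cost. Jiang and Cui \cite{JC23} constructed solutions of the eikonal equation on \(\PP_p(X)\) from sequences satisfying a compactness condition. The closest complete classification is that of Guti\'errez \cite{Gut}, who described the metric functionals of \(L_p\) by random measures. Our division into a finite and an infinite family is modeled on his.

We describe the whole extension, for every \(X\) and every finite \(p\). At \(p=1\), the two constructions commute.

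\begin{theorem}\label{thm:one}
Let \(X\) be a Polish metric space. For \(m\in\PP(\Xh)\) and \(\nu\in\PP_1(X)\), set
\[
H_m(\nu):=\min_{\pi\in\Pi(\nu,m)}\int h(x)\,d\pi(x,h).
\]
Then \(m\mapsto H_m\) is a homeomorphism from \(\PP(\Xh)\), with the weak topology, onto \(\overline{\PP_1(X)}^{\rm h}\). It sends \(\mathsf h_\#\mu\) to \(\hh_\mu\).
\end{theorem}

For \(p>1\), the relative distances of the particles from \(x_0\) also matter. Set
\[
Z:=[0,\infty)\times\Xh,
\qquad
\iota_r(z):=\big(|z|/r,\,h_z\big)\in Z\quad(r>0).
\]
For a sequence \(\mathbf r=(r_n)\) of positive numbers, let \(Z_{\mathbf r}\) be the set of limits of the convergent sequences \((\iota_{r_n}(z_n))\) with \(z_n\in X\). The constant sequence \(1\) gives the closure \(Z_1\) of \(\iota_1(X)\). For \(m\in\PP(Z)\), let \(\|m\|_p:=(\int t^p\,dm(t,h))^{1/p}\). When \(\|m\|_p\le R<\infty\), define
\begin{align*}
F_{R,m}(\nu)&:=\Big(R^p+\min_{\pi\in\Pi(\nu,m)}\int\big(|t+h(x)|^p-t^p\big)\,d\pi\Big)^{1/p}-R,\\
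H_m(\nu)&:=\min_{\pi\in\Pi(\nu,m)}\int t^{p-1}h(x)\,d\pi .
\end{align*}
If \(X\) is unbounded, the parameter sets are
\begin{align*}
\mathcal F_p&:=\{(R,m)\mid m(Z_1)=1,\ \|m\|_p\le R<\infty\},\\
\mathcal I_p&:=\{m\mid \|m\|_p\le1,\ m(Z_{\mathbf r})=1\text{ for some }\mathbf r\text{ with }r_n\to\infty\}.
\end{align*}
If \(X\) is bounded, we require \(\|m\|_p=R\) in \(\mathcal F_p\) and set \(\mathcal I_p:=\varnothing\).

\begin{theorem}\label{thm:main}
Let \(X\) be a Polish metric space and let \(1<p<\infty\). Then
\[
\overline{\PP_p(X)}^{\rm h}
=
\{F_{R,m}\mid(R,m)\in\mathcal F_p\}\cup\{H_m\mid m\in\mathcal I_p\}.
\]
If \(X\) is unbounded, the two families are disjoint, and the following hold.
\begin{enumerate}[\rm (i)]
\item \(F_{R,m}=F_{R',m'}\) if and only if \(R=R'\) and the random function \(|t+h|^p-t^p\) has the same law under \(m\) and \(m'\).
\item \(H_m=H_{m'}\) if and only if the random function \(t^{p-1}h\) has the same law under \(m\) and \(m'\).
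\end{enumerate}
\end{theorem}

Proposition~\ref{pro:topology} describes the topology in these parameters. The proof rests on a stability lemma for costs of either sign and on the recovery of a random function from its transport costs. The answer is particularly simple in the setting of \cite{BK}. Let \(c\partial X\) be the cone obtained from \([0,\infty)\times\partial X\) by collapsing \(\{0\}\times\partial X\) to a point.

\begin{corollary}\label{cor:cat}
Let \(X\) be a noncompact proper CAT(0) space and let \(1<p<\infty\). The functionals \(F_{R,m}\) are, up to normalization, the functions
\[
\nu\mapsto\big(W_p^p(\nu,\mu)+c^p\big)^{1/p},
\qquad(\mu,c)\in\PP_p(X)\times[0,\infty),
\]
and distinct pairs give distinct functionals. The remaining functionals form a homeomorphic copy of the weakly compact ball
\[
\{m\in\PP(c\partial X)\mid\|m\|_p\le1\}.
\]
\end{corollary}

For \(X=\mathbb R^d\) and \(q=p/(p-1)\), the ball consists of the functions
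\[
\nu\mapsto-\max_{\pi\in\Pi(\nu,\sigma)}\int\langle x,y\rangle\,d\pi(x,y),
\qquad
\sigma\in\PP(\mathbb R^d),\quad\int|y|^q\,d\sigma\le1.
\]

We next locate the Busemann points, which are the limits at infinity of almost geodesics. We write \(\mathcal B(Y)\) for the set of Busemann points of a space \(Y\). As in \cite{JC23}, a \emph{metric viscosity solution} of the eikonal equation is a locally Lipschitz function whose descending slope is \(1\) at every point.

\begin{theorem}\label{thm:busemann}
Let \(X\) be a Polish metric space.
\begin{enumerate}[\rm (i)]
\item \(\mathcal B(\PP_1(X))\) consists of the \(H_m\) such that \(m\) is concentrated on \(\mathsf h(X)\cup\mathcal B(X)\) and \(m\notin\mathsf h_\#\PP_1(X)\).
\item If \(X\) is a length space and \(1<p<\infty\), then \(\mathcal B(\PP_p(X))\) consists of the \(H_m\) such that \(\|m\|_p=1\) and \(h\in\mathcal B(X)\) for \(m\)-almost every \((t,h)\) with \(t>0\).
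\item If \(X\) is an unbounded length space and \(1\le p<\infty\), then the metric viscosity solutions on \(\PP_p(X)\) are exactly the real-valued functions
\[
u=\inf_m\big(a(m)+H_m\big),
\]
where \(m\) ranges over the measures in {\rm (i)} or {\rm (ii)} and \(a(m)\in\mathbb R\cup\{+\infty\}\).
\end{enumerate}
\end{theorem}

In Corollary~\ref{cor:cat}, the Busemann points thus form the sphere \(\|m\|_p=1\). For \(p=2\), this sphere is the parameter space of the boundary in \cite{BK}. The passage from (i) and (ii) to (iii) follows the max-plus representation theory of Akian, Gaubert, and Walsh \cite{AGW}.

The classification has consequences for dynamics. Let \(S\) be an ergodic measure-preserving map of a probability space \(\Omega\), and let \(T_\omega\), \(\omega\in\Omega\), be nonexpansive self-maps of a set \(\mathcal D\subset\PP_p(X)\). For \(\mu\in\mathcal D\), set
\[
\mu_n:=T_\omega T_{S\omega}\cdots T_{S^{n-1}\omega}\,\mu .
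\]
We assume, for every \(\mu\in\mathcal D\), that each \(\mu_n\) is measurable in \(\omega\) and that \(W_p(\mu,T_\omega\mu)\) is integrable. The iterates of a single map are a special case. The uniformly convex Busemann spaces appearing below are defined in Section~\ref{S:dyn}. They include CAT(0) spaces and uniformly convex Banach spaces.

\begin{theorem}\label{thm:met}
Let \(X\) be a Polish metric space, let \(1<p<\infty\), and let \(\mu\in\mathcal D\). For almost every \(\omega\), there are random points \(x_n\) with laws \(\mu_n\), a random \(h\in\Xh\), and a random speed \(v\ge0\), all on one auxiliary probability space, such that
\begin{equation}\label{eq:met}
\frac{|x_n|}{n}\to v
\quad\text{and}\quad
-\frac{h(x_n)}{n}\to v
\qquad\text{in }L^p.
\end{equation}
In particular, the law of \(|x|/n\) under \(\mu_n\) converges in \(\PP_p(\mathbb R)\).

If \(X\) is a uniformly convex Busemann space, there is also a random ray \(\gamma\) from \(x_0\), of speed \(v\), with \(d(x_n,\gamma(n))/n\to0\) in \(L^p\). The laws \(\rho_r\) of \(\gamma(r)\) form a geodesic ray in \(\PP_p(X)\), possibly constant, and \(W_p(\mu_n,\rho_n)=o(n)\).
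\end{theorem}

Kingman's theorem gives only the limit of one moment of \(|x|/n\). The ray theorem of Karlsson and Margulis \cite{KM} does not apply to \(\PP_p(X)\), since even \(\PP_2(\mathbb R^2)\) is not uniquely geodesic. We combine Theorem~\ref{thm:main} with the ergodic theorem of Gou\"ezel and Karlsson \cite{GK}. The conclusion fails for \(p=1\) and for \(p=\infty\), already on the real line.

The finite family gives a fixed point theorem. Following Krivine and Maurey \cite{KrM}, we call a real-valued pointwise limit of functions \(d(\cdot,z_n)\) a \emph{type} on \(X\).

\begin{theorem}\label{thm:fix}
Let \(1\le p<\infty\), and let \(X\) be a Polish metric space on which every type has exactly one minimum point. This holds if \(X\) is proper or is a uniformly convex Busemann space. Then a nonexpansive self-map of \(\PP_p(X)\) has a fixed point if and only if it has a bounded orbit.
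\end{theorem}

Naldi and Savar\'e \cite[Theorem~6.9]{NS} obtained this equivalence on weakly closed subsets of \(\PP_2\) of a Hilbert space, for maps that are also asymptotically regular.

Section~\ref{S:pre} collects the tools. Sections~\ref{S:one} and~\ref{S:p} contain the classification, Section~\ref{S:bus} proves Theorem~\ref{thm:busemann}, and Section~\ref{S:dyn} treats nonexpansive maps. We do not describe the extension for \(p=\infty\).

\section{Preliminaries}\label{S:pre}

\subsection{Metric functionals and Busemann points}

The facts in this subsection hold in any Polish metric space, and we also use them in \(\PP_p(X)\). Fix a countable dense set \(D\subset X\). Metric functionals are \(1\)-Lipschitz and vanish at \(x_0\). Hence restriction embeds \(\Xh\) in \(\mathbb R^D\), and \((x,h)\mapsto h(x)\) is jointly continuous. Fix a compatible metric \(\varrho\le1\) on \(\Xh\), and give \(Z\) the metric \(|t-t'|+\varrho(h,h')\). Then
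\[
Z_{\mathbf r}=\{\zeta\in Z\mid\operatorname{dist}(\zeta,\iota_{r_n}(X))\to0\},
\]
so \(Z_{\mathbf r}\) is closed.

The types are the functions \(\tau=t+h\) with \((t,h)\in Z_1\). They satisfy
\begin{equation}\label{eq:type}
\tau(x_0)=t,\qquad
\big|\tau(x)-|x|\big|\le t,\qquad
d(x,y)\le\tau(x)+\tau(y).
\end{equation}
If \(X\) is proper, then \(Z_1=\iota_1(X)\) and every type has the form \(d(\cdot,z)\).

For \(h\in\Xh\) and \(y\in X\), set \(e_h(y):=|y|+h(y)\). The Lipschitz bound gives
\begin{equation}\label{eq:excess}
e_h(y)\ge0,
\qquad
h\le h_y+e_h(y).
\end{equation}
Suppose that a sequence \((y_n)\) satisfies
\begin{equation}\label{eq:bus}
h_{y_n}\to h,
\qquad
e_h(y_n)\to0.
\end{equation}
If \(|y_n|\) converges along a subsequence, then along that subsequence \(\lim_n\lim_kd(y_n,y_k)=0\). The subsequence is therefore Cauchy, and \(h\in\mathsf h(X)\). Otherwise \(|y_n|\to\infty\), and \(h\notin\mathsf h(X)\) because \(e_{h_z}(y_n)\to\infty\) for every \(z\). In this second case, we call \(h\) a \emph{Busemann point}. This agrees with the definition by almost geodesics; see \cite[Theorem~2.8]{Walsh}. The points \(y_n\) may be taken in \(D\), so both \(\mathcal B(X)\) and \(\mathsf h(X)\cup\mathcal B(X)\) are Borel.

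\subsection{Transport costs}

We write \(\Pi(\nu,m)\) for the set of couplings of \(\nu\) and \(m\). From \cite[Chapters~1, 4, and~6]{Villani} we use the gluing lemma, the joint convexity of \(W_p^p\), and the following facts: \(\PP_p(X)\) is Polish, the finitely supported measures are dense in it, and \(W_p\)-convergence amounts to weak convergence together with convergence of the \(p\)-th moments.

For \(c\colon X\times Z\to\mathbb R\), set
\[
\TT_c(\nu,m):=\inf_{\pi\in\Pi(\nu,m)}\int c\,d\pi.
\]
By gluing, every coupling of \(\nu\) with \((\iota_r)_\#\mu\) is the image of a coupling of \(\nu\) with \(\mu\). Thus \(\TT_c(\nu,(\iota_r)_\#\mu)\) is the optimal cost between \(\nu\) and \(\mu\) for \(c(x,\iota_r(z))\). The same applies to \(\mathsf h_\#\mu\), where we identify \(\Xh\) with \(\{1\}\times\Xh\subset Z\).

\begin{lemma}\label{lem:stab}
Let \(1\le p<\infty\) and \(\nu\in\PP_p(X)\). Let \(m_n\to m\) weakly in \(\PP(Z)\), with \(\sup_n\|m_n\|_p<\infty\). Let \(c_n,c\) be continuous functions on \(X\times Z\) such that \(c_n(w_n)\to c(w)\) whenever \(w_n\to w\), and suppose that
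\[
|c_n(x,t,h)|\le C(t+|x|)^{p-1}|x|.
\]
Then \(\TT_{c_n}(\nu,m_n)\to\TT_c(\nu,m)\), and the infimum defining \(\TT_c(\nu,m)\) is attained.
\end{lemma}

\begin{proof}
For \(\pi_n\in\Pi(\nu,m_n)\) and a Borel set \(A\), H\"older's inequality gives
\[
\int_A|c_n|\,d\pi_n
\le
C\big(\|m_n\|_p+R(\nu)\big)^{p-1}\Big(\int_A|x|^p\,d\pi_n\Big)^{1/p}.
\]
The law of \(|x|^p\) under \(\pi_n\) is fixed and integrable. Hence the variables \(c_n\), under \(\pi_n\), are uniformly integrable. By the theorems of Skorokhod and Vitali,
\begin{equation}\label{eq:vitali}
\pi_n\to\pi\text{ weakly}
\quad\text{implies}\quad
\int c_n\,d\pi_n\to\int c\,d\pi .
\end{equation}
Every sequence \(\pi_n\in\Pi(\nu,m_n)\) is tight, and its limit points lie in \(\Pi(\nu,m)\). Applying \eqref{eq:vitali} to almost optimal couplings gives \(\liminf_n\TT_{c_n}(\nu,m_n)\ge\TT_c(\nu,m)\). For constant sequences, the same argument gives attainment.

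Now let \(\pi\in\Pi(\nu,m)\). Choose random variables \(\zeta_n\to\zeta\) almost surely, with laws \(m_n\) and \(m\). By gluing, add a variable \(x\) such that \((x,\zeta)\) has law \(\pi\). The laws of \((x,\zeta_n)\) belong to \(\Pi(\nu,m_n)\) and converge to \(\pi\). So \eqref{eq:vitali} gives \(\limsup_n\TT_{c_n}(\nu,m_n)\le\int c\,d\pi\).
\end{proof}

By the law of a random continuous function we mean its finite-dimensional distributions. The next argument comes from discrete choice theory, where a distribution is recovered from an expected maximum; compare \cite{GS}.

\begin{lemma}\label{lem:recover}
Let \(c\) be continuous on \(X\times Z\) with \(|c(x,t,h)|\le C(t+|x|)^{p-1}|x|\), and let \(\|m\|_p<\infty\). The function \(\TT_c(\cdot,m)\) on \(\PP_p(X)\) and the law under \(m\) of the random function \(x\mapsto c(x,\zeta)\) determine each other.
\end{lemma}

\begin{proof}
Suppose that \((c,m)\) and \((c',m')\) give the same law. Gluing along \(\mathbb R^D\) produces a coupling of \(m\) and \(m'\) under which the two random functions agree almost surely on \(D\), and hence on \(X\). Gluing once more turns any coupling for one problem into a coupling of equal cost for the other.

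Conversely, fix distinct points \(x_1,\dots,x_k\ne x_0\) and numbers \(u_1,\dots,u_k\), and put \(u_0:=0\). Then
\[
G(u):=\int\min_{0\le i\le k}\big(c(x_i,\zeta)-u_i\big)\,dm(\zeta)
=
\min_a\Big(\TT_c\Big(\sum_{i=0}^ka_i\delta_{x_i},m\Big)-\sum_{i=0}^ka_iu_i\Big),
\]
where \(a\) ranges over the probability vectors. Indeed, the inequality \(\le\) follows by integrating against any coupling, and equality is attained by assigning to \(\zeta\) the first minimizing index. Thus \(\TT_c(\cdot,m)\) determines \(G\).

Let \(M(\zeta):=\min_{1\le i\le k}(c(x_i,\zeta)-u_i)\). Since \(c(x_0,\cdot)=0\),
\[
G(u_1+s,\dots,u_k+s)=-\int(s-M)^+\,dm.
\]
The right derivative at \(s=0\) is \(-m(M\le0)\). Hence \(G\) determines
\[
m\big(c(x_i,\cdot)>u_i\text{ for all }1\le i\le k\big)
\]
for every \(u\), and these numbers determine the joint law.
\end{proof}

\begin{lemma}\label{lem:holder}
Let \(1<p<\infty\). Suppose that random variables \(t\ge0\) and \(U_n\) satisfy \(\|t\|_p\le1\), \(\limsup_n\|U_n\|_p\le1\), and \(\E[t^{p-1}U_n]\to1\). Then \(\|t\|_p=1\) and \(U_n\to t\) in \(L^p\).
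\end{lemma}

\begin{proof}
H\"older's inequality gives \(\|t\|_p=1\) and \(\|U_n+t\|_p\ge\E[t^{p-1}(U_n+t)]\to2\). The claim follows from the uniform convexity of \(L^p\).
\end{proof}

\section{The case \texorpdfstring{\(p=1\)}{p=1}}\label{S:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For \(\mu,\nu\in\PP_1(X)\),
\[
\hh_\mu(\nu)
=\min_{\pi\in\Pi(\nu,\mu)}\int\big(d(x,z)-|z|\big)\,d\pi(x,z)
=H_{\mathsf h_\#\mu}(\nu).
\]
The cost \(h(x)\) is continuous and bounded in absolute value by \(|x|\). So \(m\mapsto H_m\) is continuous by Lemma~\ref{lem:stab} and injective by Lemma~\ref{lem:recover}. Since \(\PP(\Xh)\) is compact, this map is a homeomorphism onto a closed set of functions. The finitely supported measures on \(\mathsf h(X)\) are dense in \(\PP(\Xh)\). Hence that closed set is the closure of \(\{\hh_\mu\mid\mu\in\PP_1(X)\}\).
\end{proof}

\begin{remark}
This explains the criterion of \cite[Theorem~1.1]{JZ}. The map \(\mathsf h_\#\) is an embedding for the weak topologies exactly when \(\mathsf h\) is an embedding, and \(W_1\) induces the weak topology exactly when \(X\) is bounded.
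\end{remark}

\section{The range \texorpdfstring{\(1<p<\infty\)}{1 < p < infinity}}\label{S:p}

\subsection{Limits of sequences}

The first part of the next proposition includes \(p=1\), for use in Section~\ref{S:dyn}.

\begin{proposition}\label{pro:limit}
Let \((\mu_n)\subset\PP_p(X)\), and write \(R_n:=R(\mu_n)\).
\begin{enumerate}[\rm (i)]
\item Let \(1\le p<\infty\). If \(R_n\to R<\infty\) and \((\iota_1)_\#\mu_n\to m\) weakly, then \((R,m)\in\mathcal F_p\) and \(\hh_{\mu_n}\to F_{R,m}\).
\item Let \(1<p<\infty\). If \(r_n\to\infty\), \(R_n/r_n\to1\), and \((\iota_{r_n})_\#\mu_n\to m\) weakly, then \(m\in\mathcal I_p\) and \(\hh_{\mu_n}\to H_m\).
\end{enumerate}
Every bounded sequence has a subsequence as in {\rm (i)}. Every unbounded sequence has a subsequence as in {\rm (ii)}, with \(r_n=R_n\).
\end{proposition}

\begin{proof}
In (i), put \(r_n:=1\). In both cases, \(m_n:=(\iota_{r_n})_\#\mu_n\) satisfies \(\|m_n\|_p=R_n/r_n\). Since \(\Xh\) is compact, a bound on these moments gives tightness, which proves the last two assertions. Moreover \(\|m\|_p\le\lim_nR_n/r_n\), with equality if \(X\) is bounded. An open neighborhood of a point of \(\operatorname{supp}(m)\) has positive \(m_n\)-measure for all large \(n\), so \(\operatorname{supp}(m)\subset Z_{\mathbf r}\). Hence the limit parameters lie in \(\mathcal F_p\) or \(\mathcal I_p\), respectively.

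Fix \(\nu\in\PP_p(X)\) and set
\[
c_n(x,t,h):=\frac{r_n}{p}\Big(\Big|t+\frac{h(x)}{r_n}\Big|^p-t^p\Big).
\]
At \((t,h)=\iota_{r_n}(z)\), we have \(pr_n^{p-1}c_n=d(x,z)^p-|z|^p\). Therefore
\begin{equation}\label{eq:key}
W_p^p(\nu,\mu_n)-R_n^p=p\,r_n^{p-1}\,\TT_{c_n}(\nu,m_n).
\end{equation}
For \(r_n\ge1\), the mean value theorem gives \(|c_n|\le(t+|x|)^{p-1}|x|\).

In (i), the cost does not depend on \(n\), and the conclusion follows from \eqref{eq:key} and Lemma~\ref{lem:stab}.

In (ii), \(c_n\to t^{p-1}h(x)\) uniformly on compact sets, so \(\TT_{c_n}(\nu,m_n)\to H_m(\nu)\). The left side of \eqref{eq:key} equals \(p\,\theta_n^{p-1}\hh_{\mu_n}(\nu)\) for some \(\theta_n\) between \(W_p(\nu,\mu_n)\) and \(R_n\). Since \(|\theta_n-R_n|\le R(\nu)\), we have \(\theta_n/r_n\to1\). Thus \(\hh_{\mu_n}(\nu)\to H_m(\nu)\).
\end{proof}

\subsection{Realization and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
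The extension is metrizable, so Proposition~\ref{pro:limit} shows that each of its points belongs to one of the two families.

We realize both families at once. For \((R,m)\in\mathcal F_p\), take \(r_n:=1\). For \(m\in\mathcal I_p\), take \(R:=1\) and a sequence \(r_n\to\infty\) with \(m(Z_{\mathbf r})=1\). Let
\[
A_n:=\{(\iota_{r_n})_\#\lambda\mid\lambda\in\PP(X)\text{ finitely supported}\}\subset\PP_p(Z).
\]
The measures whose distance to \(A_n\) tends to zero form a closed subset of \(\PP_p(Z)\). This subset contains the finitely supported measures on \(Z_{\mathbf r}\), and hence it contains \(m\). So there are finitely supported \(\lambda_n\) with
\[
(\iota_{r_n})_\#\lambda_n\to m\ \text{ weakly},
\qquad
R(\lambda_n)/r_n\to\|m\|_p.
\]
If \(\|m\|_p=R\), let \(\mu_n:=\lambda_n\). Otherwise \(X\) is unbounded. Choose \(w_n\) with \(|w_n|/r_n\to\infty\), and for large \(n\) set
\[
\varepsilon_n:=\big(R^p-\|m\|_p^p\big)\Big(\frac{r_n}{|w_n|}\Big)^p,
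\qquad
\mu_n:=(1-\varepsilon_n)\lambda_n+\varepsilon_n\delta_{w_n}.
\]
In either case, \((\iota_{r_n})_\#\mu_n\to m\) weakly and \(R(\mu_n)/r_n\to R\). By Proposition~\ref{pro:limit}, \(\hh_{\mu_n}\) converges to the prescribed functional.

Assume now that \(X\) is unbounded. We show that a functional determines its family and its radius \(R\). Choose \(w_k\) with \(1\le|w_k|\to\infty\), and set
\[
\nu_k:=\big(1-|w_k|^{-p}\big)\delta_{x_0}+|w_k|^{-p}\delta_{w_k}.
\]
Fix \(m\) with \(\|m\|_p<\infty\). Under any coupling of \(\nu_k\) and \(m\), both costs vanish outside the event \(B_k:=\{x=w_k\}\). This event has probability \(|w_k|^{-p}\), so
\[
\big\||x|\mathbf 1_{B_k}\big\|_p=1,
\qquad
\|t\mathbf 1_{B_k}\|_p\le\eta_k,
\]
where \(\eta_k\to0\) does not depend on the coupling. H\"older's inequality gives \(|H_m(\nu_k)|\le\eta_k^{p-1}\). If \(m(Z_1)=1\), then \eqref{eq:type} shows that \(\|(t+h(x))\mathbf 1_{B_k}\|_p\) differs from \(1\) by at most \(\eta_k\). Consequently,
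\[
H_m(\nu_k)\to0,
\qquad
F_{R,m}(\nu_k)\to(R^p+1)^{1/p}-R.
\]
Since \(p>1\), the last expression is positive and strictly decreasing in \(R\). So the families are disjoint, and \(F_{R,m}\) determines \(R\). Once \(R\) is known, \(F_{R,m}\) and the transport cost in its definition determine each other. Assertions (i) and (ii) now follow from Lemma~\ref{lem:recover}.
\end{proof}

\subsection{Topology and examples}

Let \(X\) be unbounded. By Theorem~\ref{thm:main}, each metric functional \(f\) on \(\PP_p(X)\) is specified by a radius \(R\in[0,\infty]\) and the law of a random function \(\phi\). Here \(\phi=|t+h|^p-t^p\) if \(f=F_{R,m}\), whereas \(R=\infty\) and \(\phi=t^{p-1}h\) if \(f=H_m\).

\begin{proposition}\label{pro:topology}
Let \(X\) be unbounded, let \(1<p<\infty\), and let \(z_n\) have law \(\mu_n\in\PP_p(X)\). Then \(\hh_{\mu_n}\to f\) if and only if \(R(\mu_n)\to R\) and the random functions
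\[
\phi_n:=
\begin{cases}
d(\cdot,z_n)^p-|z_n|^p,&R<\infty,\\
\big(|z_n|/R(\mu_n)\big)^{p-1}h_{z_n},&R=\infty,
\end{cases}
\]
converge to \(\phi\) in finite-dimensional distributions.
\end{proposition}

\begin{proof}
Every subsequence has a further subsequence as in Proposition~\ref{pro:limit}. Along it, \(\hh_{\mu_n}\) converges to some \(f'\), and \(R(\mu_n)\) converges to the radius of \(f'\). If this radius is \(R\), the continuous mapping theorem shows that \(\phi_n\) converges to the random function of \(f'\). By Theorem~\ref{thm:main}, \(f'=f\) exactly when the radii and the laws agree. Both implications follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
Since \(X\) is proper, a pair in \(\mathcal F_p\) has \(m=(\iota_1)_\#\mu\) with \(\mu\in\PP_p(X)\). With \(c^p:=R^p-R(\mu)^p\),
\[
F_{R,m}(\nu)+R=\big(W_p^p(\nu,\mu)+c^p\big)^{1/p}.
\]
The functional determines \(R\), and \(\mu\) is its only minimum point. So it determines \((\mu,c)\).

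We identify \(\partial X\) with the compact set \(\Xh\setminus\mathsf h(X)\). Every \(h\in\partial X\) is the limit of \(h_{\gamma(r)}\) along a unit-speed ray \(\gamma\) from \(x_0\) \cite[Theorem~II.8.13]{BH}. For \(t>0\), this gives \((t,h)=\lim_n\iota_n(\gamma(nt))\). Conversely, if \(r_n\to\infty\) and \((t,h)\in Z_{\mathbf r}\) with \(t>0\), then \(h\) is the limit of a divergent sequence, so \(h\in\partial X\). The values of \(h\) on \(\{t=0\}\) do not affect \(H_m\). Thus the infinite family is the image of the stated ball.

Each \(h\in\partial X\) has Lipschitz constant exactly \(1\), so \((t,h)\mapsto t^{p-1}h\) is injective on \(c\partial X\). By Theorem~\ref{thm:main}(ii), \(m\mapsto H_m\) is injective on the ball. It is continuous by Lemma~\ref{lem:stab}, applied to lifts to \([0,\infty)\times\partial X\). The ball is compact, so the map is a homeomorphism onto its image.
\end{proof}

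\begin{remark}
The condition on scales in \(\mathcal I_p\) cannot be omitted. For \(X=\{0\}\cup\{k!\mid k\ge1\}\subset\mathbb R\) and \(r_n\to\infty\), the set \(Z_{\mathbf r}\) contains at most one positive value of \(t\).

For bounded \(X\), the list in Theorem~\ref{thm:main} is complete, and (i) holds for pairs with equal radii, but the radius need not be determined. On \(\mathbb N\), for \(i<j\), let \(d(i,j)\) be \(1\) or \(2\) according to the parity of \(j\). The constants \(1\) and \(2\) are then types, and both give the zero functional.
\end{remark}

\section{Busemann points and the eikonal equation}\label{S:bus}

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:busemann}{\rm (i)} and {\rm (ii)}]
Let \(\hh_{\nu_n}\to\xi\), with \(R_n:=R(\nu_n)\to\infty\) and \(R_n+\xi(\nu_n)\to0\).

Suppose first that \(p>1\). After passing to a subsequence, \(m_n:=(\iota_{R_n})_\#\nu_n\to m\) and \(\xi=H_m\). By gluing, there are random variables \((t,h)\) and \(x_n\), with laws \(m\) and \(\nu_n\), such that \(H_m(\nu_n)=\E[t^{p-1}h(x_n)]\) for every \(n\). With \(V_n:=|x_n|/R_n\),
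\[
R_n+H_m(\nu_n)=R_n\big(1-\E[t^{p-1}V_n]\big)+\E\big[t^{p-1}e_h(x_n)\big].
\]
Both terms on the right are nonnegative, so both tend to zero. Lemma~\ref{lem:holder} gives \(\|m\|_p=1\) and \(V_n\to t\) in \(L^p\).

Fix \(y\in D\) and set \(Q_n:=t^{p-1}\big(h_{x_n}(y)-h(y)\big)\). By Lemma~\ref{lem:stab} with \(\nu=\delta_y\),
\[
\E\big[V_n^{p-1}h_{x_n}(y)\big]=H_{m_n}(\delta_y)\to H_m(\delta_y)=\E\big[t^{p-1}h(y)\big].
\]
Since \(V_n^{p-1}\to t^{p-1}\) in \(L^1\) and \(|h_{x_n}(y)|\le|y|\), it follows that \(\E Q_n\to0\). On the other hand, \eqref{eq:excess} gives \(Q_n\ge-t^{p-1}e_h(x_n)\), and the right side tends to zero in \(L^1\). Hence \(Q_n\to0\) in \(L^1\). Along a diagonal subsequence, almost surely on \(\{t>0\}\),
\[
h_{x_n}\to h,\qquad e_h(x_n)\to0,\qquad|x_n|\to\infty .
\]
Thus \(h\in\mathcal B(X)\) almost surely on this event.

For \(p=1\), Theorem~\ref{thm:one} gives \(\xi=H_m\) and \(\mathsf h_\#\nu_n\to m\). With optimal couplings as above, \(\E\,e_h(x_n)=R_n+H_m(\nu_n)\to0\). For \(Q_n:=h_{x_n}(y)-h(y)\), weak convergence gives \(\E Q_n\to0\), and the same argument yields \eqref{eq:bus} almost surely along a subsequence. So \(m\) is concentrated on \(\mathsf h(X)\cup\mathcal B(X)\). A Busemann point is not of the form \(\hh_\mu\), so \(m\notin\mathsf h_\#\PP_1(X)\).
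\end{proof}

\subsection{Sufficiency}

In a length space, a Busemann point can be approached at every scale.

\begin{lemma}\label{lem:scales}
Let \(X\) be a length space and let \(h\in\mathcal B(X)\). Then
\[
\Delta(r,h):=\inf\{\varrho(h_x,h)+e_h(x)\mid|x|=r\}
\]
is at most \(1\) for every \(r\ge0\), and it tends to zero as \(r\to\infty\).
\end{lemma}

\begin{proof}
Let \((y_n)\) satisfy \eqref{eq:bus}. Fix \(y\in X\), \(r\ge|y|\), and \(\varepsilon>0\). Choose \(k\) with
\[
|y_k|>r,\qquad e_h(y_k)<\varepsilon,\qquad h_{y_k}(y)<h(y)+\varepsilon .
\]
A path from \(y\) to \(y_k\) of length less than \(d(y,y_k)+\varepsilon\) contains a point \(x\) with \(|x|=r\). For this point,
\[
|y|+d(y,x)+d(x,y_k)\le|y_k|+e_h(y)+2\varepsilon .
\]
Since \(|x|\le|y|+d(y,x)\) and \(h(x)\le h(y_k)+d(x,y_k)\), we obtain
\[
e_h(x)\le e_h(y)+3\varepsilon .
\]
Since \(|x|\ge|y_k|-d(x,y_k)\), we also obtain \(d(y,x)-|x|\le-|y|+e_h(y)+2\varepsilon\). Together with \eqref{eq:excess}, this gives
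\[
h-e_h(x)\le h_x\le h_y+e_h(y)+2\varepsilon .
\]
Taking \(y=x_0\) shows that \(\Delta(r,h)\le1\). Given \(r_i\to\infty\), take \(y=y_{j(i)}\) and \(\varepsilon=1/i\), where \(j(i)\to\infty\) and \(|y_{j(i)}|\le r_i\) for large \(i\). The resulting points satisfy \eqref{eq:bus}, so \(\Delta(r_i,h)\to0\).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:busemann}{\rm (i)} and {\rm (ii)}]
Enumerate \(D\). For (i), let \(h\) have law \(m\), and let \(x_n\) be the first \(x\in D\) with \(\varrho(h_x,h)+e_h(x)<1/n\). Replace \(x_n\) by \(x_0\) on an event of probability less than \(1/n\), so that its law \(\nu_n\) has finite support. Then \(\mathsf h_\#\nu_n\to m\), and hence \(\hh_{\nu_n}\to H_m\). Since \(e_h(x_0)=0\),
\[
0\le R(\nu_n)+H_m(\nu_n)\le\E\,e_h(x_n)\le1/n .
\]
By Theorem~\ref{thm:one}, \(H_m\) is not of the form \(\hh_\mu\). So it is a Busemann point.

For (ii), let \((t,h)\) have law \(m\). We may assume that \(h=h_{x_0}\) on \(\{t=0\}\), and there we put \(x_n:=x_0\). On \(\{t>0\}\), consider the points \(x\in D\) with \(\big||x|-nt\big|<1/n\). Let \(x_n\) be the first of them at which \(\varrho(h_x,h)+e_h(x)\) is within \(1/n\) of its infimum over these points. This choice is measurable. By continuity and density,
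\[
\varrho(h_{x_n},h)+e_h(x_n)\le\Delta(nt,h)+1/n .
\]
Lemma~\ref{lem:scales} shows that \(\iota_n(x_n)\to(t,h)\) and \(e_h(x_n)\to0\) almost surely, with \(e_h(x_n)\le2\).

The law \(\nu_n\) of \(x_n\) satisfies \(|R(\nu_n)-n|\le1/n\). So \(\hh_{\nu_n}\to H_m\) by Proposition~\ref{pro:limit}(ii). Moreover, since \(\E t^p=1\),
\[
H_m(\nu_n)
\le\E\big[t^{p-1}(e_h(x_n)-|x_n|)\big]
\le\E\big[t^{p-1}e_h(x_n)\big]-n+1/n .
\]
Dominated convergence gives \(0\le R(\nu_n)+H_m(\nu_n)\to0\), as required.
\end{proof}

\subsection{The eikonal equation}

\begin{proof}[Proof of Theorem~\ref{thm:busemann}{\rm (iii)}]
The space \(Y:=\PP_p(X)\) is a complete unbounded length space \cite{Lisini}. Write \(d\) for its metric and \(o\) for its base point. By \cite[Theorem~1.5]{JC23}, a continuous function \(u\) on such a space is a metric viscosity solution if and only if
\begin{equation}\label{eq:eik}
u(y)=r+\inf\{u(y')\mid d(y,y')=r\}
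\qquad\text{for all }y\in Y,\ r>0 .
\end{equation}
This identity forces \(u\) to be \(1\)-Lipschitz. It is preserved by adding constants and by taking real-valued infima.

Let \(\xi\in\mathcal B(Y)\), with \((y_n)\) as in \eqref{eq:bus}. Then \(\xi(y_n)+d(y,y_n)\to\xi(y)\). On an almost shortest path from \(y\) to \(y_n\), the point at distance \(r\) from \(y\) has \(\xi\)-value at most \(\xi(y)-r+o(1)\). So \(\xi\) satisfies \eqref{eq:eik}, and every function of the stated form is a solution.

Conversely, let \(u\) satisfy \eqref{eq:eik}. Fix \(y_1\in Y\) and \(\varepsilon>0\), and choose successively \(y_{n+1}\) with
\[
d(y_n,y_{n+1})=1,
\qquad
u(y_{n+1})\le u(y_n)-1+2^{-n}\varepsilon .
\]
The functions \(g_n:=u(y_n)+d(\cdot,y_n)\) lie above \(u\), and the sequence \(g_n+2^{1-n}\varepsilon\) is nonincreasing. Its limit \(g\) satisfies \(g\ge u\) and \(g(y_1)\le u(y_1)+\varepsilon\). We have \(h_{y_n}\to\xi:=g-g(o)\), and \(d(o,y_n)\to\infty\) because \(u(y_n)\to-\infty\). Finally,
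\[
e_\xi(y_n)=d(o,y_n)+g(y_n)-g(o)\le g_n(o)+2^{1-n}\varepsilon-g(o)\to0 .
\]
So \(\xi\in\mathcal B(Y)\). Since \(y_1\) and \(\varepsilon\) were arbitrary, \(u\) is the infimum of the translates of Busemann points that lie above it. Parts (i) and (ii) identify these points.
\end{proof}

Over a proper geodesic space, we can also say which metric functionals are solutions.

\begin{proposition}\label{pro:slope}
Let \(X\) be a noncompact proper geodesic space and let \(1<p<\infty\). For \(m\in\mathcal I_p\), the descending slope of \(H_m\) is \(\|m\|_p^{p-1}\) at every point. Hence a metric functional on \(\PP_p(X)\) is a metric viscosity solution if and only if it is \(H_m\) with \(\|m\|_p=1\). In that case, it decreases at unit rate along some unit-speed ray from every point.
\end{proposition}

\begin{proof}
Each \(F_{R,m}\) attains its minimum, as in the proof of Corollary~\ref{cor:cat}, so it is not a solution. By gluing and H\"older's inequality, \(H_m\) is \(\|m\|_p^{p-1}\)-Lipschitz. We may assume that \(\|m\|_p>0\).

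Fix \(\nu\), and let \((x,t,h)\) be distributed according to an optimal coupling for \(H_m(\nu)\). On \(\{t>0\}\), we have \(h=\lim_nh_{z_n}\) with \(|z_n|\to\infty\). Geodesics from \(x\) to \(z_n\) subconverge to a unit-speed ray \(\gamma\) from \(x\) with \(h(\gamma(r))=h(x)-r\). The set of such triples \((x,h,\gamma)\) is closed, so \(\gamma\) can be chosen measurably \cite[Theorem~18.1]{Kechris}. Let \(\nu_r\) be the law of \(\gamma(rt/\|m\|_p)\), which we read as \(x\) when \(t=0\). Then
\[
W_p(\nu_r,\nu_{r'})\le|r-r'|,
\qquad
H_m(\nu_r)\le H_m(\nu)-r\|m\|_p^{p-1}.
\]
The Lipschitz bound forces equality in both inequalities.
\end{proof}

\section{Nonexpansive maps}\label{S:dyn}

A geodesic space is a \emph{uniformly convex Busemann space} if it has the following two properties. First, the distance between two affinely parametrized geodesics is a convex function of the parameter. Second, for each \(\varepsilon>0\) there is \(\eta>0\) such that, for all \(r>0\) and all points \(x,y,z\), the midpoint \(w\) of \(x\) and \(y\) satisfies
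\begin{equation}\label{eq:uc}
d(x,z)\le r,\quad d(y,z)\le r,\quad d(x,y)\ge\varepsilon r
\quad\Longrightarrow\quad
d(w,z)\le(1-\eta)r .
\end{equation}
In such a space, geodesics are unique and depend continuously on their endpoints, and metric functionals are convex along geodesics.

\subsection{The ergodic theorem}

We use the following result.

\begin{lemma}[{\cite[Theorem~1.3]{GK}}]\label{lem:gk}
Let \(u(n,\omega)=T_\omega\cdots T_{S^{n-1}\omega}\) be an integrable ergodic cocycle of nonexpansive self-maps of a metric space \(Y\). For almost every \(\omega\), there is a metric functional \(\xi\) on \(Y\) such that, for all \(y\in Y\),
\[
\lim_{n\to\infty}-\frac1n\,\xi(u(n,\omega)y)=\lim_{n\to\infty}\frac1n\,d(y,u(n,\omega)y)<\infty .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:met}]
Apply Lemma~\ref{lem:gk} to \(\mathcal D\), and fix a typical \(\omega\). By compactness of \(\overline{\PP_p(X)}^{\rm h}\), every metric functional on \(\mathcal D\) is, up to a constant, the restriction of one on \(\PP_p(X)\). So there are \(\xi\in\overline{\PP_p(X)}^{\rm h}\) and \(\ell\ge0\) with
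\[
R(\mu_n)/n\to\ell,
\qquad
-\xi(\mu_n)/n\to\ell .
\]
If \(\ell=0\), all assertions hold with \(v=0\). Let \(\ell>0\). Since \(F_{R,m}\ge-R\), Theorem~\ref{thm:main} gives \(\xi=H_m\) with \(\|m\|_p\le1\).

By gluing, choose \((t,h)\) with law \(m\) and \(x_n\) with law \(\mu_n\) such that \(H_m(\mu_n)=\E[t^{p-1}h(x_n)]\) for all \(n\). Set
\[
U_n:=-\frac{h(x_n)}{n\ell},
\qquad
V_n:=\frac{|x_n|}{n\ell}.
\]
Then \(|U_n|\le V_n\), \(\|V_n\|_p\to1\), and
\[
1\leftarrow\E[t^{p-1}U_n]\le\E[t^{p-1}V_n]\le\|V_n\|_p .
\]
By Lemma~\ref{lem:holder}, both \(U_n\) and \(V_n\) converge to \(t\) in \(L^p\). This proves \eqref{eq:met} with \(v:=\ell t\).

Now let \(X\) be a uniformly convex Busemann space. We adapt the construction of the ray in \cite{KM}. Let \(\gamma_k\colon[0,k]\to X\) be the geodesic from \(x_0\) to \(x_k\). We claim that
\begin{equation}\label{eq:cauchy}
\kappa_n:=\sup_{k\ge n}\frac1n\big\|d(x_n,\gamma_k(n))\big\|_p\to0 .
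\end{equation}
Consider any sequence of pairs \(k\ge n\) with \(n\to\infty\). Put \(y:=\gamma_k(n)\), and let \(w\) be the midpoint of \(x_n\) and \(y\). By convexity of \(h\),
\[
\frac{|y|}{n}=\frac{|x_k|}{k},
\qquad
\frac{|w|}{n}\ge-\frac{h(w)}{n}\ge-\frac12\Big(\frac{h(x_n)}{n}+\frac{h(x_k)}{k}\Big).
\]
After passing to a subsequence, \eqref{eq:met} gives, almost surely,
\[
|x_n|/n\to v,\qquad|y|/n\to v,\qquad\liminf|w|/n\ge v .
\]
It follows that \(d(x_n,y)/n\to0\). On \(\{v=0\}\) this is the triangle inequality, and on \(\{v>0\}\) it is \eqref{eq:uc} with \(z=x_0\). Since \(d(x_n,y)/n\le|x_n|/n+|x_k|/k\), and the right side converges in \(L^p\), the convergence also holds in \(L^p\). This proves \eqref{eq:cauchy}.

Choose \(n_j\uparrow\infty\) with \(\kappa_{n_j}\le2^{-j}\). For \(0\le r\le n_j\), convexity of the distance gives
\[
d\big(\gamma_{n_j}(r),\gamma_{n_{j+1}}(r)\big)\le r\theta_j,
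\qquad
\theta_j:=\frac1{n_j}\,d\big(x_{n_j},\gamma_{n_{j+1}}(n_j)\big).
\]
Since \(\|\theta_j\|_p\le2^{-j}\), the series \(\sum_j\theta_j\) converges almost surely. So \(\gamma_{n_j}\) converges locally uniformly to a ray \(\gamma\) from \(x_0\), whose speed is \(v\). Fatou's lemma gives \(\|d(x_n,\gamma(n))\|_p\le n\kappa_n=o(n)\).

Finally, \(W_p(\rho_r,\rho_{r'})\le\ell|r-r'|\) and \(R(\rho_r)=\ell r\). Hence \((\rho_r)\) is a geodesic ray of speed \(\ell\).
\end{proof}

\begin{remark}
If \(X\) is a uniformly convex Banach space, the law of \(x/n\) under \(\mu_n\) therefore converges in \(\PP_p(X)\). This is a Wasserstein counterpart of the theorem of Kohlberg and Neyman \cite{KN}. It applies, for example, to the time-one map of the gradient flow in \(\PP_2(\mathbb R^d)\) of an energy that is convex along generalized geodesics \cite[Theorem~11.2.1]{AGS}. Such a flow has an asymptotic distribution of velocities, which does not depend on the initial measure.
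\end{remark}

\begin{remark}
The endpoints fail by a construction in the spirit of \cite{KN}. Let \(a\colon[0,\infty)\to[0,\infty)\) be nondecreasing and \(1\)-Lipschitz, with \(a(0)=0\), and such that \(a(n)/n\) has no limit. Set
\[
\rho_r:=\tfrac12\delta_{a(r)}+\tfrac12\delta_{2r-a(r)}\quad(p=1),
\qquad
\rho_r:=\tfrac12\delta_{a(r)}+\tfrac12\delta_{r}\quad(p=\infty).
\]
In both cases, \((\rho_r)\) is a unit-speed ray from \(\delta_0\) in \(\PP_p(\mathbb R)\). The map \(T\nu:=\rho_{1+R(\nu)}\) is nonexpansive and \(T^n\delta_0=\rho_n\). The law of \(|x|/n\) under \(\rho_n\) does not converge, even weakly.
\end{remark}

\subsection{Fixed points}

We combine Browder's approximation by contractions \cite{Browder} with Edelstein's asymptotic centers \cite{Edelstein}. The contractions are formed by mixing measures, so no convexity of \(X\) is needed for this step.

\begin{lemma}\label{lem:min}
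Suppose that every type on \(X\) has exactly one minimum point. Then, for \(1\le p<\infty\) and \((R,m)\in\mathcal F_p\), the function \(F_{R,m}\) has exactly one minimum point in \(\PP_p(X)\).
\end{lemma}

\begin{proof}
Identify \((t,h)\in Z_1\) with \(\tau=t+h\), and let \(b(\tau)\) be the minimum point of \(\tau\). The graph of \(b\) is closed, so \(b\) is Borel \cite[Theorem~14.12]{Kechris}. By \eqref{eq:type}, \(|b(\tau)|\le2t\). Hence \(\nu^*:=b_\#m\) belongs to \(\PP_p(X)\).

The value \(F_{R,m}(\nu)\) is a strictly increasing function of
\[
\min_{\pi\in\Pi(\nu,m)}\int\tau(x)^p\,d\pi .
\]
Each of these integrals is at least \(\int\tau(b(\tau))^p\,dm\), with equality exactly when \(x=b(\tau)\) almost surely. The minimum over \(\pi\) is attained, so \(\nu^*\) is the only minimum point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
We first verify the two examples. On a proper space, the types are the functions \(d(\cdot,z)\). Let \(\tau\) be a type on a uniformly convex Busemann space, and let \(a:=\inf\tau\). The diameter of \(\{\tau<a+\delta\}\) tends to zero with \(\delta\). For \(a=0\), this follows from \eqref{eq:type}. For \(a>0\), two points of this set at distance at least \(\varepsilon(a+\delta)\) have, by \eqref{eq:uc}, a midpoint with \(\tau\le(1-\eta)(a+\delta)\), which is impossible for small \(\delta\). Completeness now gives a unique minimum point.

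A fixed point is a bounded orbit. Conversely, let \(T\) be nonexpansive and let \((T^n\mu)\) be bounded. For \(0<s<1\), the map \(\nu\mapsto sT\nu+(1-s)\mu\) is \(s^{1/p}\)-Lipschitz, by the joint convexity of \(W_p^p\). Let \(\nu_s\) be its fixed point. The function
\[
A(\nu):=\limsup_{n\to\infty}W_p^p(\nu,T^n\mu)
\]
is finite and convex, and \(A(T\nu)\le A(\nu)\). Therefore
\[
A(\nu_s)\le sA(\nu_s)+(1-s)A(\mu),
\]
so \(A(\nu_s)\le A(\mu)\). Thus the families \((\nu_s)\) and \((T\nu_s)\) are bounded, and
\[
W_p^p(\nu_s,T\nu_s)\le(1-s)W_p^p(\mu,T\nu_s)\to0
\qquad\text{as }s\to1 .
\]

By Proposition~\ref{pro:limit}, there are \(s_n\to1\) and \((R,m)\in\mathcal F_p\) such that \(W_p(\cdot,\nu_{s_n})\to F_{R,m}+R\) pointwise. For every \(\nu\),
\[
F_{R,m}(T\nu)+R
=\lim_{n\to\infty}W_p(T\nu,T\nu_{s_n})
\le\lim_{n\to\infty}W_p(\nu,\nu_{s_n})
=F_{R,m}(\nu)+R .
\]
Hence \(T\) fixes the unique minimum point given by Lemma~\ref{lem:min}.
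\end{proof}

\begin{remark}
Some hypothesis on \(X\) is necessary. Give \(\mathbb Z\) the discrete metric. The shift then induces an isometry of the bounded space \(\PP_p(\mathbb Z)\) that has no fixed point.
\end{remark}

\end{document}
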